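\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\cube}{\mathbb{I}}
\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Par}{\mathfrak{P}}
\newcommand{\Ker}{\mathfrak{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DNC}{\mathsf{DNC}}
\newcommand{\leM}{\le_{\mathrm{M}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Discontinuous Maps on the Countable Reals}
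\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Hanson constructed a topos in which the Dedekind reals are countable, and left open whether all real maps are continuous there. This paper shows that the answer is negative, in their topos and in any other with countable reals. Without excluded middle or choice, an enumeration of the reals yields a map that is unbounded on every interval.

We then study the question for an arbitrary continuous degree, by embedding its realizability doctrine into the existential completion of a doctrine of probability vectors. We characterize the degrees whose topos has a discontinuous real map, and prove that the reals are countable exactly for the degrees of Levin's neutral measures. Finally, we construct a non-total degree whose topos satisfies Brouwer's continuity principle. As a corollary, not every non-total continuous degree contains a neutral measure.
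\end{abstract}

\maketitle

\section{Introduction}

Brouwer's continuity principle states that every map from the reals to the reals is pointwise continuous. Its computational counterpart is the theorem of Kreisel, Lacombe, Shoenfield and Tseitin \cite{KLS59,Tse62}, by which the principle holds in Hyland's effective topos \cite{Hyl82,vO08}. The theorem relativizes to every Turing oracle. Realizability, however, admits much more general oracles, as shown by Lee and van Oosten \cite{LvO13}, Kihara \cite{Kih22}, and Ahman and Bauer \cite{AB26}. For these, countable choice may fail, and the usual proof of continuity breaks down.

A natural class of such oracles is given by Miller's \emph{continuous degrees} \cite{Mil04}, which measure the complexity of sequences of reals. Miller found a sequence that lists all the reals of $[0,1]$ computable from it, and deduced that some continuous degrees are \emph{non-total}, i.e.\ not Turing degrees. Day and Miller \cite{DM13} proved that Levin's \emph{neutral measures} \cite{Lev76}, for which every binary sequence is random, also have non-total degree. They left open whether every non-total continuous degree contains such a measure.

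More recently, Bauer and Hanson \cite{BH24} used Miller's sequence to build a topos in which the Dedekind reals are countable. They showed that no real map in their topos has a jump, and that the limited principle of omniscience fails. They posed the problem of whether all real maps in the topos are continuous.

In this paper, we solve this problem in the negative. We prove, intuitionistically and without choice, that if the reals are countable then some real map is unbounded on every interval and sequentially continuous at no point. The proof is elementary, and it needs only a weak form of countability. Its closest ancestor is Friedberg's example \cite{Fri58} of a semidecidable property of programs that is not open, which Hoyrup and Rojas \cite{HR17} explained by the extra information contained in a bound on an index.

We then ask what makes continuity fail. Here our setting resembles that of Trotta, Valenti and de Paiva \cite{TVP25}, who present a reducibility as a doctrine obtained by freely adding quantifiers to a simpler one; see also \cite{Hof06,Tro20}. In such a completion every entailment is witnessed by a single-valued map. The realizers of Bauer and Hanson are not single-valued, since their output depends on the name chosen for the oracle. We show that their doctrine nevertheless embeds into an existential completion, once numbers are replaced by probability vectors. This gives a substitute for countable choice that is available for every continuous degree.

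With this substitute we prove a converse to the first result: the topos of a continuous degree has a discontinuous real map if and only if its reals are weakly countable. We also prove that its reals are countable if and only if the degree contains a neutral measure. In particular, neutral and weakly neutral measures turn out to have the same degrees.

The last part of the paper shows that non-totality alone is not responsible. We construct a non-total degree whose topos satisfies Brouwer's principle, although it has a sequence of reals that no real avoids. This degree contains no neutral measure, which answers the question of Day and Miller. The link between non-total degrees and infinite-dimensional topology is due to Miller and to Kihara and Pauly \cite{KP22}. Our construction uses homological codimension in place of a fixed-point theorem.

The paper is organized as follows. Section~\ref{sec:names} reviews continuous degrees, and Section~\ref{sec:doctrines} introduces the doctrines and proves the embedding. Section~\ref{sec:internal} solves the problem of Bauer and Hanson. Section~\ref{sec:criteria} contains the two characterizations, and Section~\ref{sec:sharp} the construction of the new degree. Section~\ref{sec:conclusions} states what remains open.

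\section{Names and continuous degrees}\label{sec:names}

We first fix our notation for computability. The metatheory is classical, except in Section~\ref{sec:internal}. We write $\Phi_e^p$ for the $e$-th machine with oracle $p$, and $(q_m)_{m\in\N}$ for a computable bijective enumeration of $\Q$. For $A,B\subseteq\N^\N$, Medvedev reducibility $A\leM B$ means that one Turing functional maps every element of $B$ into $A$. The recursion theorem is always used with parameters and uniformly in the oracle.

Let $\cube=[0,1]^\N$ be the Hilbert cube, and let $K$ be the compact space of all $p\in\N^\N$ with $p\langle i,n\rangle\le 2^n$ for all $i,n$.

\begin{definition}[continuous degree]
A \textbf{name} of $a\in\cube$ is a $p\in K$ such that
\[ |2^na_i-p\langle i,n\rangle|\le 1\quad\text{for all }i,n. \]
The set of names of $a$ is denoted by $\Nm(a)$, and its Medvedev degree is the \textbf{continuous degree} of $a$. The degree is \textbf{total} if $\Nm(a)$ is Medvedev equivalent to a singleton.
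\end{definition}

These names and the usual Cauchy names can be computed from one another, so this is Miller's notion.

\begin{definition}[index]
A number $e$ is an \textbf{$a$-index} of a real $t$ if, for all $n$ and all $p\in\Nm(a)$, the value $m=\Phi_e^p(n)$ is defined and $|q_m-t|<2^{-n}$. A real is \textbf{$a$-computable} if it has an $a$-index. A sequence of reals is $a$-computable if it has a computable sequence of $a$-indices.
\end{definition}

The approximations may depend on the name, but the real they approximate may not. The next lemma allows a computation to quantify over all names.

\begin{lemma}[compactness]\label{lem:compact}
Let $A(p,z)$ be a c.e.\ relation on $K\times\N$.
\begin{enumerate}
\item For every $z$, the set of $a\in\cube$ such that $A(p,z)$ holds for all $p\in\Nm(a)$ is open.
\item There is a machine which, given $z$ and a name of $a$, halts if and only if $A(p,z)$ holds for all $p\in\Nm(a)$.
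\item If $\Phi_e^p(z)$ is defined for all $p\in\Nm(a)$, then a common upper bound for these values can be computed from $e$, $z$ and any name of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, $A(\cdot,z)$ holds on $\Nm(a)$ if and only if $K$ is covered by finitely many cylinders, each of which either is enumerated into $A(\cdot,z)$ or fixes a value $p\langle i,n\rangle=j$ with $|2^na_i-j|>1$. This condition is open in $a$ and c.e.\ in any name of $a$, which gives (1) and (2). For (3), apply (2) to the relation ``$\Phi_e^p(z)$ halts with value at most $L$'' and search for $L$.
\end{proof}

We can also integrate over names, by rounding each coordinate at random. This is in the spirit of the probabilistic names of Schr\"oder and Simpson \cite{SS06}.

\begin{definition}[random name]
For $a\in\cube$, let $\lambda_a$ be the product measure on $K$ under which $p\langle i,n\rangle=j$ has probability $\max(0,1-|2^na_i-j|)$.
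\end{definition}

For fixed $i$ and $n$ these numbers sum to $1$. Clearly $\lambda_a(\Nm(a))=1$, and the measure of a cylinder is a computable function of $a$, uniformly in the cylinder.

\begin{example}[Miller sequences]\label{ex:miller}
Miller \cite{Mil04} proved that there are $a\in\cube$ and a computable $\sigma\colon\N\to\N$ such that $a_{\sigma(e)}=t$ whenever $e$ is an $a$-index of $t\in[0,1]$. We call such an $a$ a \textbf{Miller sequence}. The function $\sigma$ only serves to make the notion independent of the coding of names.
\end{example}

\begin{example}[neutral measures]
We identify a Borel probability measure $\nu$ on $2^\N$ with the point of $\cube$ that lists its values on cylinders. A \textbf{uniform test} is a lower semicomputable function $T(X,\nu)\in[0,\infty]$ such that $\int T(X,\nu)\,d\nu(X)\le1$ for every $\nu$. A measure $\nu$ is \textbf{weakly neutral} if $T(\cdot,\nu)$ is everywhere finite for every uniform test $T$. It is \textbf{neutral} if $T(\cdot,\nu)$ is bounded for every $T$ or, equivalently, for a universal one \cite{Lev76,DM13}.
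\end{example}

\section{Doctrines for continuous degrees}\label{sec:doctrines}

All our doctrines have base $\Set$, so a \textbf{doctrine} is a functor $P\colon\Set^{\mathrm{op}}\to\Pos$. We describe fibres as preorders and leave the poset reflection implicit. When the elements of $P(X)$ are functions on $X$, reindexing is precomposition.

\begin{definition}[full existential completion \cite{Tro20,TVP25}]
The elements of $P^{\exists}(X)$ are the pairs $(f\colon Y\to X,\ u\in P(Y))$. We put $(f,u)\le(g\colon Z\to X,\ v)$ if there is $h\colon Y\to Z$ with $gh=f$ and $u\le P_h(v)$. Reindexing is given by pullback.
\end{definition}

The dual construction is the full universal completion. By \cite{TVP25}, applying it to the Turing doctrine yields the Medvedev doctrine $\mathfrak{M}$, whose fibre over $X$ consists of the $X$-indexed families of subsets of $\N^\N$ under uniform Medvedev reducibility.

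\subsection{Parameterized doctrines}

The following is the tripos of Bauer and Hanson for the set of oracles $\Nm(a)$.

\begin{definition}[parameterized doctrine]
For $a\in\cube$, let $\Par_a(X)=\mathcal{P}(\N)^X$, where $\alpha\le\beta$ if there is $e$ such that
\[ (\forall x\in X)(\forall n\in\alpha(x))(\forall p\in\Nm(a))\ \ \Phi_e^p(n)\in\beta(x). \]
We denote by $\T_a$ the topos obtained from $\Par_a$ by the tripos-to-topos construction \cite{HJP80}.
\end{definition}

\begin{remark}\label{rem:invariant}
If we identify numbers with constant sequences, then $\alpha\le\beta$ says that $\beta\leM\alpha\vee\Nm(a)$ in $\mathfrak{M}(X)$. Hence $\Par_a$ and $\T_a$ depend only on the continuous degree of $a$. For a total degree, $\T_a$ is the effective topos relative to a Turing oracle.
\end{remark}

We recall what we need about $\T_a$ from the general theory in \cite[Secs.~4--5]{BH24}. An \emph{assembly} is a set in which every element has a nonempty set of realizers in $\N$. A function $f$ between assemblies is \emph{tracked} by $r$ if $\Phi_r^p(c)$ realizes $f(u)$ whenever $c$ realizes $u$ and $p\in\Nm(a)$.
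\begin{itemize}
\item Assemblies and tracked functions form a full subcategory of $\T_a$, closed under finite products and exponentials. The realizers of a function are its trackers. The natural numbers object is $\N$, with each number realizing itself.
\item The object $\R$ of Dedekind reals is the assembly of $a$-computable reals, realized by their $a$-indices. The relations $<$, $\le$ and $=$ are $\neg\neg$-stable and have their usual meaning.
\end{itemize}
The translation between cuts and indices is the usual one. Realizers for inhabitedness and locatedness of a cut give an index by trisection. Conversely, an index of $t$ realizes the axioms for the cut of $t$, since strict inequalities between $a$-computable reals are semidecidable from any name.

Call a formula \emph{negative} if it is built from these relations by $\wedge$, $\to$, $\neg$ and universal quantifiers over assemblies. By induction, a negative formula is realized if and only if it is true of the underlying sets, and then by a realizer that depends only on the formula. Thus, for negative $\theta$,
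\begin{equation}\label{eq:AE}
\T_a\models(\forall u\in X)(\exists n\in\N)\,\theta(u,n)
\end{equation}
holds if and only if one machine, given any realizer of any $u$ and any name of $a$, finds an $n$ for which $\theta(u,n)$ is true. A sentence $(\exists u\in X)\,\psi(u)$ holds if and only if $\psi(u)$ is realized for some element $u$.

We define $r*c$ by $\Phi^p_{r*c}(n)=\Phi^p_{\Phi_r^p(c)}(n)$. If $r$ tracks $f\colon\R\to\R$ and $c$ is an $a$-index of $u$, then $r*c$ is an $a$-index of $f(u)$. In the same way, the elements of $\R^\N$ are exactly the $a$-computable sequences.

\subsection{Kernel doctrines}

We now replace numbers by probability vectors. Let $\Delta$ be the set of all $u\colon\N\to[0,1]$ with sum $1$, and let $\supp u=\{n:u(n)>0\}$.

\begin{definition}[kernel doctrine]
An \textbf{$a$-kernel} is a partial map $w$ from $\N$ to $\Delta$ such that one machine computes the real $w(n)(m)$ from $n\in\dom w$, $m$ and any name of $a$. If $\supp u\subseteq\dom w$, we put $w\cdot u=\sum_{n\in\supp u}u(n)w(n)$.

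The \textbf{kernel doctrine} is given by $\Ker_a(X)=\Delta^X$, where $u\le v$ if there is an $a$-kernel $w$ with $w\cdot u(x)=v(x)$ for all $x\in X$.
\end{definition}

Since the entries of a vector in $\Delta$ sum to $1$, to compute them it is enough to approximate them all from below. Therefore $n\mapsto w'\cdot w(n)$ is an $a$-kernel when $w$ and $w'$ are, and $\le$ is a preorder.

\begin{theorem}[averaging embedding]\label{thm:embedding}
For $\alpha\in\Par_a(X)$, let
\[ Y_\alpha=\{(x,u)\in X\times\Delta:\supp u\subseteq\alpha(x)\}, \]
with projections $\pi_\alpha\colon Y_\alpha\to X$ and $u_\alpha\colon Y_\alpha\to\Delta$. Then $\alpha\mapsto(\pi_\alpha,u_\alpha)$ is a morphism of doctrines $\Par_a\to\Ker_a^{\exists}$ that preserves and reflects the order.
\end{theorem}

\begin{proof}
Suppose that $\alpha\le\beta$ via $e$. For $n\in\bigcup_x\alpha(x)$, put
\[ w(n)(m)=\lambda_a\{p:\Phi_e^p(n)=m\}. \]
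These reals sum to $1$ and can be approximated from below, so $w$ is an $a$-kernel. If $w(n)(m)>0$, then $\Phi_e^p(n)=m$ for some name $p$. Hence $\supp w(n)\subseteq\beta(x)$ for $n\in\alpha(x)$. So $h(x,u)=(x,w\cdot u)$ maps $Y_\alpha$ to $Y_\beta$ over $X$, and $u_\alpha\le u_\beta\circ h$ via $w$.

Conversely, let $h$ and $w$ witness $(\pi_\alpha,u_\alpha)\le(\pi_\beta,u_\beta)$. Applying them to the point mass at $n\in\alpha(x)$, we obtain $\supp w(n)\subseteq\beta(x)$. The machine that searches for an $m$ with $w(n)(m)>0$ then witnesses $\alpha\le\beta$.

Naturality holds because $Y_{\alpha\circ f}$ is the pullback of $Y_\alpha$ along $f$.
\end{proof}

\begin{corollary}[averaged choice]\label{cor:choice}
Let $D\subseteq\N$ and $S\subseteq D\times\N$. Suppose that one machine finds, from $n\in D$ and any name of $a$, some $m$ with $S(n,m)$. Then there is an $a$-kernel $w$ with domain $D$ such that $w(n)(m)>0$ implies $S(n,m)$.
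\end{corollary}

\begin{proof}
Apply the theorem to $X=D$, $\alpha(n)=\{n\}$ and $\beta(n)=\{m:S(n,m)\}$.
\end{proof}

The point is that the vector $w(n)$, unlike the number $m$, does not depend on the name.

\section{Countable reals and discontinuous maps}\label{sec:internal}

The definition and the theorem of this section belong to intuitionistic higher-order logic without choice, so they can be read in any topos with a natural numbers object. Here $\R$ denotes the Dedekind reals. They are \textbf{countable} if there is a surjection $\N\to\R$.

\begin{definition}[weak countability]
For a sequence $x\colon\N\to\R$, put $\rho_n(t)=\min_{i\le n}|t-x_i|$. The reals are \textbf{weakly countable} if there is a sequence $x$ such that
\[ (\forall t\in\R)(\exists n\in\N)\ \rho_n(t)=0. \]
\end{definition}

Countability implies weak countability. Let $(r_k)_k$ list the rationals $j/(n+1)^2$, for $n\in\N$ and $0\le j\le n+1$, in the lexicographic order of $(n,j)$. This sequence converges to $0$.

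\begin{theorem}[discontinuity]\label{thm:main}
If the reals are weakly countable, then there is $F\colon\R\to\R$ such that the sequence $(F(t+r_k))_k$ is unbounded for every real $t$. In particular, $F$ is unbounded on every inhabited open interval, and it is sequentially continuous at no point.
\end{theorem}

\begin{proof}
Let $x$ witness weak countability, and define
\[ F(t)=\sum_{n\in\N}4(n+1)^3\rho_n(t). \]
For each $t$ there is an $n$ with $\rho_n(t)=0$, and then $\rho_m(t)=0$ for all $m\ge n$. So there is a unique real to which the partial sums are eventually equal, and $F$ is a well-defined map.

Fix $t$ and $n$. Put $\delta=(n+1)^{-2}$ and $y_j=t+j\delta$ for $j\le n+1$. For each $i\le n$ and $j\le n+1$, we have
\[ |y_j-x_i|>\delta/4\quad\text{or}\quad|y_j-x_i|<\delta/2. \]
Select one valid alternative for each pair $(i,j)$. This uses only finite choice, which is provable by induction. By the triangle inequality, for each $i$ the second alternative is selected for at most one $j$. There are $n+1$ values of $i$ and $n+2$ values of $j$, so for some $j$ it is never selected. For this $j$ we have $\rho_n(y_j)>\delta/4$. All terms of the sum are nonnegative, and so
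\[ F(y_j)>n+1\quad\text{and}\quad|y_j-t|\le\frac1{n+1}. \]
Since $y_j$ is one of the points $t+r_k$, all the claims follow.
\end{proof}

\begin{corollary}\label{cor:BH}
In the topos of Bauer and Hanson, for every choice of Miller sequence, there is a map $\R\to\R$ that is continuous at no point. No nondegenerate topos satisfies both Brouwer's principle and the countability of the reals.
\end{corollary}

\begin{proof}
The main theorem of \cite{BH24} says that the Dedekind reals of their topos are countable. Both claims now follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
This is compatible with the absence of jumps proved in \cite{BH24}. With countable choice we could extract a subsequence of $(t+r_k)_k$ on which $F>F(t)+1$, and derive the weak limited principle of omniscience in the usual way. The proof above shows that each block $y_0,\dots,y_{n+1}$ contains a point where $F$ is large, but it does not select one from every block.
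\end{remark}

\section{Diagonalization criteria}\label{sec:criteria}

We return to the toposes $\T_a$. Both discontinuity and countability will be characterized by the ability of the names of $a$ to diagonalize against the computations on which all names agree.

\begin{definition}[diagonal problems]
Put $J_a(e)=m$ if $\Phi_e^p(0)=m$ for all $p\in\Nm(a)$, and leave $J_a(e)$ undefined if there is no such $m$. Let $\DNC(a)$ be the set of all $g\in\N^\N$ such that $g(e)\ne J_a(e)$ whenever $J_a(e)$ is defined. Let $\DNC_2(a)=\DNC(a)\cap2^\N$.
\end{definition}

By Lemma~\ref{lem:compact}, one machine enumerates the graph of $J_a$ from any name of any $a$.

The next lemma adapts to our setting the use of the recursion theorem in the proof of continuity, in the form given by Hoyrup and Rojas \cite{HR17}.

\begin{lemma}[switching]\label{lem:switch}
For every c.e.\ relation $A(p,c,z)$ there are a computable function $c(z,i,e)$ and a machine $L^p(z,i,e)$ with the following property. Let $i$ be an $a$-index of $t$, and suppose that $A(p,c',z)$ holds for all $p\in\Nm(a)$ and all $a$-indices $c'$ of $t$. Then, for every $e$ and for $c=c(z,i,e)$:
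\begin{enumerate}
\item $A(p,c,z)$ holds and $L^p(z,i,e)$ is defined, for all $p\in\Nm(a)$;
\item if $e$ is an $a$-index of $u$, and $|u-t|<2^{-L^p(z,i,e)}$ for some $p\in\Nm(a)$, then $c$ is an $a$-index of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $c$ by the recursion theorem. To compute $\Phi_c^p(n)$, run for $n$ steps the machine of Lemma~\ref{lem:compact}(2) that tests whether $A(\cdot,c,z)$ holds for all names. If the test has not halted, output $\Phi_i^p(n+1)$. Otherwise output $\Phi_e^p(n)$.

If $A(\cdot,c,z)$ failed for some name, the test would halt for no name. Then $c$ would be an $a$-index of $t$, contrary to the hypothesis on $A$. So $A(\cdot,c,z)$ holds for all names, and the test halts for every name $p$, after $s(p)$ steps, say. By Lemma~\ref{lem:compact}(3), from $p$ we can compute a number $L=L^p(z,i,e)$ that exceeds $s(p')$ for all names $p'$.

For (2), let $p'$ be any name. If $n\ge s(p')$, then $\Phi_c^{p'}(n)=\Phi_e^{p'}(n)$. If $n<s(p')$, then the distance from $u$ to the rational with code $\Phi_c^{p'}(n)$ is less than $2^{-n-1}+2^{-L}\le2^{-n}$.
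\end{proof}

\subsection{Discontinuous maps}

We first turn the search for a failure of continuity into a partial diagonal function.

\begin{lemma}\label{lem:search}
There are a computable function $d(r,i,k)$ and a machine $M^p(r,i,k,e)$ with the following property. Let $r$ track $f\colon\R\to\R$ in $\T_a$, let $i$ be an $a$-index of $t$, and put $d=d(r,i,k)$. Then for all $e$ and all $p\in\Nm(a)$ the number $M=M^p(r,i,k,e)$ is defined, and:
\begin{enumerate}
\item $\Phi_d^p(e)$ is defined if and only if some rational $q$ satisfies $|q-t|<2^{-M}$ and $|f(q)-f(t)|>2^{-k}$;
\item if $\Phi_d^p(e)$ and $J_a(e)$ are both defined, then they are different.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=\langle r,i,k\rangle$, let $A(p,c,z)$ say that $\Phi^p_{r*c}(k+2)$ and $\Phi^p_{r*i}(k+2)$ halt and code rationals at distance less than $2^{-k-1}$. For a name $p$, this holds whenever $c$ is an $a$-index of $t$. Moreover, if it holds and $c$ is an $a$-index of $u$, then $|f(u)-f(t)|<2^{-k}$.

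Let $\Phi^p_{e'}(n)=\Phi_e^p(0)$, so that $e'$ is an $a$-index of $q_m$ when $J_a(e)=m$. Put $M=L^p(z,i,e')$. By Lemma~\ref{lem:switch}, if $J_a(e)=m$ and $|q_m-t|<2^{-M}$, then $|f(q_m)-f(t)|<2^{-k}$. It now suffices to let $\Phi_d^p(e)$ search for an $m$ with $|q_m-t|<2^{-M}$ and $|f(q_m)-f(t)|>2^{-k}$.
\end{proof}

\begin{theorem}[discontinuity criterion]\label{thm:disc}
For $a\in\cube$, the following are equivalent:
\begin{enumerate}
\item in $\T_a$, the reals are weakly countable;
\item in $\T_a$, some map $\R\to\R$ is unbounded on every inhabited open interval;
\item some map $\R\to\R$ of $\T_a$ is discontinuous as a function on the set of $a$-computable reals;
\item $\DNC(a)\leM\Nm(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{thm:main}. For $(2)\Rightarrow(3)$, the underlying function of the given map is unbounded on every neighbourhood of $0$.

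$(3)\Rightarrow(4)$. Let $f$ be discontinuous. If $f(q)$ tended to $f(t)$ as the rational $q$ tends to $t$, for every $a$-computable $t$, then $f$ would be continuous by the density of $\Q$. So there are $t$ and $k$ such that rationals $q$ with $|f(q)-f(t)|>2^{-k}$ occur arbitrarily close to $t$. For the corresponding $d$ of Lemma~\ref{lem:search}, the function $\Phi_d^p$ is total and belongs to $\DNC(a)$ for every name $p$.

$(4)\Rightarrow(1)$. By Corollary~\ref{cor:choice}, there is a total $a$-kernel $w$ such that $w(e)(m)=0$ whenever $J_a(e)=m$. Define the $a$-computable sequences
\[ s(e,m)=\sum_{j<m}w(e)(j),\qquad x_{\langle\ell,e,m\rangle}=\ell\,(2s(e,m)-1). \]
Given an $a$-index of $t$ and a name of $a$, find an integer $\ell>|t|$, and put $t'=(t/\ell+1)/2\in(0,1)$. By the recursion theorem, compute an $e$ such that $\Phi_e^p(0)$ searches for an $m$ with
\[ s(e,m)<t'<s(e,m+1). \]
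If there were such an $m$, it would be unique and would be found from every name. Then $J_a(e)=m$ and $w(e)(m)>0$, which is impossible. Since $s(e,m)$ increases from $0$ with limit $1$, it follows that $t'=s(e,m)$ for some $m$.

Now search for $m_0$ with $s(e,m_0)>t'$, and output $n=\max_{m\le m_0}\langle\ell,e,m\rangle$. Then $t$ is one of $x_0,\dots,x_n$, so $\rho_n(t)=0$. By \eqref{eq:AE}, the reals are weakly countable.
\end{proof}

\subsection{Countability and neutral measures}

Countability itself corresponds to diagonalization with two values.

\begin{theorem}[countability criterion]\label{thm:count}
For $a\in\cube$, the following are equivalent:
\begin{enumerate}
\item in $\T_a$, the reals are countable;
\item $\DNC_2(a)\leM\Nm(a)$;
\item there is an $a$-computable sequence $y$ in $[0,1]$ such that $y_i=t$ whenever $i$ is an $a$-index of $t\in[0,1]$;
\item the continuous degree of $a$ contains a neutral measure;
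\item the continuous degree of $a$ contains a weakly neutral measure.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By \eqref{eq:AE}, there are an $a$-computable sequence $x$ and a number $g$ such that $x_{\Phi_g^p(c)}=u$ whenever $p$ is a name and $c$ is an $a$-index of $u$. Apply Lemma~\ref{lem:switch} to a fixed index of $t=0$ and to the relation ``$\Phi_g^p(c)$ halts''. We obtain $c(e)$ and $L^p(e)$.

By Corollary~\ref{cor:choice}, there is a total $a$-kernel $w$ such that $\supp w(e)\subseteq\{L^p(e):p\in\Nm(a)\}$. The sequence
\[ \delta_e=\tfrac12\sum_m w(e)(m)\,2^{-m} \]
is $a$-computable, and $0<\delta_e<2^{-L^p(e)}$ for some name $p$.

Given $k$, the recursion theorem provides an $e$ such that $\Phi_e^p$ first computes $j=\Phi_k^p(0)$ and then approximates $j\delta_e$. For every name $p$ the number $n=\Phi_g^p(c(e))$ is defined. If $J_a(k)=j\in\{0,1\}$, then $e$ is an $a$-index of $j\delta_e$. Hence so is $c(e)$, and $x_n=j\delta_e$. In all cases, we wait until $x_n>0$ or $x_n<\delta_e$ is verified, and output $0$ or $1$ respectively. The output differs from $J_a(k)$.

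$(2)\Rightarrow(3)$. By Corollary~\ref{cor:choice}, there is a total $a$-kernel $w$ such that $\supp w(e)$ is contained in $\{0,1\}$ and omits $J_a(e)$. Put $z_e=w(e)(0)$. Then $z_e=J_a(e)$ whenever $J_a(e)\in\{0,1\}$.

Given $i$, use the recursion theorem to define $e=e(i)$ as follows. The computation $\Phi_e^p(0)$ treats $i$ as an index of a real $t$. It outputs $1$ if it verifies $z_e<t$, and $0$ if it verifies $z_e>t$. Suppose that $i$ is indeed an $a$-index of $t\in[0,1]$. Then $z_e<t$ would imply $z_e=1$, and $z_e>t$ would imply $z_e=0$. Both are absurd, so $z_e=t$. Take $y_i=z_{e(i)}$.

$(3)\Rightarrow(1)$. Put $x_{\langle\ell,i\rangle}=\ell(2y_i-1)$. Given an $a$-index of $t$, find $\ell>|t|$ and an $a$-index $i$ of $(t/\ell+1)/2$. Then $t=x_{\langle\ell,i\rangle}$.

$(3)\Rightarrow(4)$. We regard numbers as codes of binary strings. Let $D$ be the set of $\langle e,n\rangle$ such that $\Phi_e^p(n)$ halts for all names $p$. By Corollary~\ref{cor:choice}, there is an $a$-kernel $w$ on $D$ such that $w\langle e,n\rangle$ is supported on the values $\Phi_e^p(n)$, for $p\in\Nm(a)$. Let $\nu_{e,n}$ be the image of $w\langle e,n\rangle$ under $\sigma\mapsto\sigma0^\omega$. There is a total computable function $i(e,n,\tau)$ that gives an $a$-index of $\nu_{e,n}[\tau]$ whenever $\langle e,n\rangle\in D$. For all $e$ and $n$, define a probability measure $\bar\nu_{e,n}$ recursively by
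\[ \bar\nu_{e,n}[\tau0]=\min\bigl(y_{i(e,n,\tau0)},\bar\nu_{e,n}[\tau]\bigr),\qquad
   \bar\nu_{e,n}[\tau1]=\bar\nu_{e,n}[\tau]-\bar\nu_{e,n}[\tau0]. \]
It equals $\nu_{e,n}$ when $\langle e,n\rangle\in D$. The probability measure
\[ \mu=\sum_{e,n}\frac{2^{-e-1}}{(n+1)(n+2)}\,\bar\nu_{e,n} \]
is $a$-computable. Constant programs show that it is positive on every cylinder.

We claim that every $a$-computable probability measure $\nu\ge\mu/3$ is neutral. Given a uniform test $T$, let $\Phi_e^p(n)$ search for a string $\sigma$ such that $T(\cdot,\nu)>2^n$ on $[\sigma]$. If the open set $O_n=\{X:T(X,\nu)>2^n\}$ is nonempty, then $\langle e,n\rangle\in D$ and $\nu_{e,n}(O_n)=1$. By Markov's inequality,
\[ 2^{-n}\ge\nu(O_n)\ge\frac{2^{-e-1}}{3(n+1)(n+2)}. \]
This fails for large $n$, so $T(\cdot,\nu)$ is bounded.

It remains to code $a$ into such a measure. Start from $\mu/3$, and for each $n$ add point masses at $0^n10^\omega$ and $0^n110^\omega$ so that the resulting measure $\nu$ satisfies
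\[ \nu[0^n10]=\tfrac{1+a_n}{3}\,\mu[0^n1],\qquad \nu[0^n11]=\tfrac{2-a_n}{3}\,\mu[0^n1]. \]
The added masses are nonnegative and $a$-computable. Put the remaining mass at $0^\omega$. Then $\nu[0^n]=\mu[0^n]$ for all $n$, so $\nu$ is $a$-computable, and hence neutral. Finally, $a_n=3\nu[0^n10]/\nu[0^n1]-1$, so $\nu$ has the same degree as $a$.

$(4)\Rightarrow(5)$ is immediate.

$(5)\Rightarrow(2)$. We already know that (2) is equivalent to (1), which depends only on the degree by Remark~\ref{rem:invariant}. So we may assume that $a$ is itself a weakly neutral measure $\nu$. Let $E$ be the nonempty closed set of all $X\in2^\N$ such that $X(k)=J_\nu(k)$ whenever $J_\nu(k)\in\{0,1\}$. We first show that $\nu(E)>0$.

Consider the machine which, given $n$ and a name $p$ of a measure $b$, searches for a finite $\{0,1\}$-valued subfunction $\tau$ of $J_b$ whose set $[\tau]$ of extensions in $2^\N$ has $b$-measure less than $2^{-n}$. Denote its output by $\tau_n^p$, and put
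\[ T(X,b)=\sum_{n\ge1}\lambda_b\{p:\tau_n^p\text{ is defined and }X\in[\tau_n^p]\}. \]
This function is lower semicomputable. Since $\lambda_b$-almost every $p$ is a name of $b$, its integral with respect to $b$ is at most $\sum_{n\ge1}2^{-n}=1$. So $T$ is a uniform test. If $\nu(E)=0$, then the search succeeds for every $n$ and every name of $\nu$, and $E\subseteq[\tau_n^p]$. Hence $T(\cdot,\nu)$ is infinite on $E$, contrary to weak neutrality.

We finish with the majority vote argument of Jockusch and Soare \cite{JS72}. By outer regularity, there is a cylinder $[\sigma]$ with $\nu(E\cap[\sigma])>\frac23\nu[\sigma]$. Let $z_k$ be the conditional probability of $X(k)=1$ given $[\sigma]$. Then $J_\nu(k)=1$ implies $z_k>2/3$, and $J_\nu(k)=0$ implies $z_k<1/3$. Wait until $z_k>1/3$ or $z_k<2/3$ is verified, and output $0$ or $1$ respectively. This computes an element of $\DNC_2(\nu)$ from every name of $\nu$.
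\end{proof}

\begin{remark}
Every Miller sequence satisfies (3). Bauer and Hanson name such a sequence by binary expansions of its terms, but this gives the same topos $\T_a$. Indeed, binary expansions compute names. Conversely, an element of $\DNC_2(a)$ selects a true alternative of $a_i\le q$ and $a_i\ge q$, uniformly in $i$ and $q\in\Q$, and so computes binary expansions by bisection. By (2), the two sets of oracles are Medvedev equivalent.
\end{remark}

\section{A non-total degree satisfying Brouwer's principle}\label{sec:sharp}

We now construct a sequence that lists all the reals of $[1/4,3/4]$ computable from it, but whose names do not diagonalize against $J_a$. Listing one real imposes one equation on the sequence. The idea is that a set defined by $d$ equations still has codimension at most $d$, and therefore contains points with a canonical name. At these points the ordinary recursion theorem applies.

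\subsection{Thick pairs}

We use singular homology with integer coefficients, together with excision and the relative Mayer--Vietoris sequence \cite[Secs.~2.1--2.2]{Hat02}. The following is a version of the homological codimension used by Daverman and Walsh \cite{DW81}. We prove the properties that we need.

\begin{definition}[thick pair]
Let $U\subseteq\cube$ be open and $C\subseteq\cube$ closed. The pair $(U,C)$ is \textbf{$d$-thick} if $H_j(V,V\setminus C)\ne0$ for some open $V\subseteq U$ and some $j\le d$.
\end{definition}

The pair $(\cube,\cube)$ is $0$-thick, and thickness implies $U\cap C\ne\emptyset$. We equip $\cube$ with the metric $\dist(b,b')=\sum_i2^{-i}|b_i-b_i'|$, whose balls are convex. If $\gamma$ is a relative cycle of $(V,V\setminus C)$, a \emph{margin} for $\gamma$ is an $\eta>0$ such that the $\eta$-neighbourhoods of the supports of $\gamma$ and $\partial\gamma$ lie in $V$ and $V\setminus C$ respectively. Margins exist by compactness.

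\begin{lemma}\label{lem:thick}
Let $(U,C)$ be $d$-thick.
\begin{enumerate}
\item There is an open $U'$ with $\overline{U'}\subseteq U$ such that $(U',C)$ is $d$-thick.
\item For every open $W$, at least one of $(U\cap W,C)$ and $(U,C\setminus W)$ is $d$-thick.
\item There is $b\in U\cap C$ such that the $\Q$-linear span of $1,b_0,b_1,\dots$ has dimension at most $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call an open set $V$ \emph{thin} if $(V,C)$ is not $d$-thick, and abbreviate $H_j(V,V\setminus C)$ to $h_j(V)$. The exact sequence
\[ h_j(V_1)\oplus h_j(V_2)\to h_j(V_1\cup V_2)\to h_{j-1}(V_1\cap V_2) \]
shows that a union of two thin sets is thin. Since chains have compact support, every union of thin sets is thin. But $U$ is the union of the open balls whose closure it contains, so one of these balls is not thin.

(2) Let $V\subseteq U$ be open with $h_j(V)\ne0$ and $j\le d$, and put $C'=C\setminus W$. The sequence of the triple $(V,V\setminus C',V\setminus C)$ contains
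\[ H_j(V\setminus C',V\setminus C)\to H_j(V,V\setminus C)\to H_j(V,V\setminus C'), \]
so one of the outer groups is nonzero. As $V\setminus C'$ is the union of the open sets $V\setminus C$ and $V\cap W$, excision identifies the first group with $h_j(V\cap W)$.

(3) With $V$ and $j$ as in (2), let $\gamma$ represent a nonzero class in $h_j(V)$, and let $\eta$ be a margin for $\gamma$. After barycentric subdivision, all simplices of $\gamma$ have diameter less than $\eta/2$. For every point of $\cube$, fix a point with rational coordinates at distance less than $\eta/2$. Replace each simplex by the affine simplex spanned by the points fixed for its vertices, and call the resulting chain $\gamma'$.

The straight-line homotopies between the old and the new simplices are compatible with faces. Each of them stays in the $\eta$-ball around a vertex of the old simplex. The prism construction therefore shows that $\gamma'$ represents the same class as $\gamma$. So the support of $\gamma'$ contains a point $b$ of $V\cap C$. Both $1$ and the coordinates of $b$ are rational linear combinations of the $j+1$ barycentric coordinates of $b$ in a simplex of $\gamma'$.
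\end{proof}

\begin{lemma}[cutting]\label{lem:cut}
Let $(U,C)$ be $d$-thick, let $D\subseteq\cube$ be any set, and let $g\colon D\to[1/4,3/4]$ be continuous. Then there are $n$ and a closed $C'\subseteq C$ such that $(U,C')$ is $(d+1)$-thick and $b_n=g(b)$ for all $b\in C'\cap D$.
\end{lemma}

\begin{proof}
Let $\gamma$ represent a nonzero class in $H_j(V,V\setminus C)$, where $V\subseteq U$ is open and $j\le d$. Choose $n$ such that $2^{-n}$ is smaller than a margin for $\gamma$. Let $\gamma_0$ and $\gamma_1$ be obtained from $\gamma$ by setting the $n$-th coordinate to $0$ and to $1$. By the choice of $n$, both represent the same class as $\gamma$. Put
\begin{align*}
A_0&=\{b:b_n<1/4\}\cup\{b\in D:b_n<g(b)\},\\
A_1&=\{b:b_n>3/4\}\cup\{b\in D:b_n>g(b)\}.
\end{align*}
Since $g$ is continuous with values in $[1/4,3/4]$, neither set meets the closure of the other. So they have disjoint open neighbourhoods $O_0$ and $O_1$ in the metric space $\cube$. Put $C_k=C\setminus O_k$ and $C'=C_0\cap C_1$. Then $b_n=g(b)$ on $C'\cap D$.

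Since $C=C_0\cup C_1$, we have the exact Mayer--Vietoris sequence
\[ H_{j+1}(V,V\setminus C')\to H_j(V,V\setminus C)\to H_j(V,V\setminus C_0)\oplus H_j(V,V\setminus C_1). \]
The chain $\gamma_k$ lies in $O_k$ and so misses $C_k$. Hence the class of $\gamma$ is mapped to zero, and the first group is nonzero.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:generic}
There are $a\in\cube$ and a computable function $h$ such that:
\begin{enumerate}
\item every $a$-computable real in $[1/4,3/4]$ is a term of $a$;
\item for every $d$ there are $e\le h(d)$ and $p\in\Nm(a)$ such that either $\Phi_d^p(e)$ is undefined, or it is defined and equal to $J_a(e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta_\ell$ be the fractional part of the square root of the $\ell$-th prime. The numbers $1,\theta_0,\theta_1,\dots$ are linearly independent over $\Q$. For $b\in\cube$, the formula
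\[ p_\ell(b)\langle i,n\rangle=\lfloor2^nb_i+\theta_\ell\rfloor \]
defines a name of $b$. Call the position $\langle i,n\rangle$ \emph{tied} if $2^nb_i+\theta_\ell$ is an integer. A position that is not tied remains so, with the same entry, on a neighbourhood of $b$. That entry can be found from any name of $b$, by searching for the $j$ with $j<2^nb_i+\theta_\ell<j+1$.

By the recursion theorem, there is a computable function $e(d,\ell)$ such that $\Phi^p_{e(d,\ell)}(0)$, for a name $p$ of $b$, simulates the computation
\begin{equation}\label{eq:sim}
\Phi_d^{p_\ell(b)}(e(d,\ell)),
\end{equation}
answering each oracle query by this search. Put $h(d)=\max_{\ell\le d}e(d,\ell)$.

Let $G_d$ be the open set of all $b$ such that, for some $\ell\le d$, the computation \eqref{eq:sim} halts without querying a tied position. For such $b$ and $\ell$, its value is $J_b(e(d,\ell))$. Let $W_d$ be the set of all $b$ such that $\Phi_d^p(e(d,\ell))$ halts for all $\ell\le d$ and all $p\in\Nm(b)$. It is open by Lemma~\ref{lem:compact}(1). Condition (2) holds for $d$ as soon as $a\in G_d$ or $a\notin W_d$.

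Let $D_d$ be the set of all $b$ for which $d$ is a $b$-index of some real $t_d(b)$. The function $t_d$ is continuous on $D_d$. Indeed, given $b\in D_d$ and $k$, the values $\Phi_d^p(k)$ for $p\in\Nm(b)$ form a finite set. By Lemma~\ref{lem:compact}(1), all names of all $b'$ near $b$ give values in the same set. So $|t_d(b')-t_d(b)|<2^{1-k}$ for $b'\in D_d$ near $b$. Put $g_d=\max(1/4,\min(3/4,t_d))$.

We build $d$-thick pairs $(U_d,C_d)$, starting from $(U_0,C_0)=(\cube,\cube)$. Stage $d$ has two steps.

\emph{Step 1.} If $(U_d\cap G_d,C_d)$ is $d$-thick, we pass to this pair. Otherwise $(U_d,C_d\setminus G_d)$ is $d$-thick by Lemma~\ref{lem:thick}(2). We claim that $(U_d\cap W_d,C_d\setminus G_d)$ is not. If it were, Lemma~\ref{lem:thick}(3) would give a point $b\in W_d\setminus G_d$ such that the span of $1,b_0,b_1,\dots$ has dimension at most $d+1$. This span omits some $\theta_\ell$ with $\ell\le d$, and then $p_\ell(b)$ has no tied position. Since $b\in W_d$, the computation \eqref{eq:sim} halts, so $b\in G_d$, a contradiction. By Lemma~\ref{lem:thick}(2) again, $(U_d,C_d\setminus(G_d\cup W_d))$ is $d$-thick, and we pass to this pair.

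\emph{Step 2.} Apply Lemma~\ref{lem:cut} to the current pair and to $g_d$, obtaining a coordinate $n_d$ and a $(d+1)$-thick pair. Shrink its open set by Lemma~\ref{lem:thick}(1), and call the result $(U_{d+1},C_{d+1})$.

The compact sets $\overline{U_d}\cap C_d$ are nonempty and decreasing, so they have a common point $a$. Since $\overline{U_{d+1}}\subseteq U_d$, this point lies in every $U_d\cap C_d$. Step~1 ensures that $a\in G_d$ or $a\notin W_d$, which proves (2). If $d$ is an $a$-index of $t\in[1/4,3/4]$, then Step~2 ensures that $a_{n_d}=g_d(a)=t$, which proves (1).
\end{proof}

\begin{theorem}[continuity for a non-total degree]\label{thm:sharp}
There is $a\in\cube$ of non-total degree such that $\T_a$ satisfies both of the following:
\begin{enumerate}
\item every map $\R\to\R$ is pointwise continuous;
\item there is $x\colon\N\to\R$ such that $(\forall t\in\R)\,\neg\neg(\exists n\in\N)\ t=x_n$.
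\end{enumerate}
\end{theorem}

\begin{proof}
Take $a$ and $h$ from Proposition~\ref{prop:generic}. Suppose that $\Nm(a)$ were Medvedev equivalent to a singleton $\{g\}$. By Cantor's method of nested intervals, $g$ would compute a real in $[1/4,3/4]$ that is not a term of $a$. This real would be $a$-computable, which is impossible. So the degree of $a$ is non-total.

The $a$-computable sequence $x_{\langle n,m\rangle}=a_n+q_m$ contains every $a$-computable real. Thus the negative formula $(\forall t)\neg(\forall n)\neg(t=x_n)$ is true, and (2) holds in $\T_a$.

For (1), Proposition~\ref{prop:generic}(2) shows that $\DNC(a)\not\leM\Nm(a)$. By Theorem~\ref{thm:disc}, every map $\R\to\R$ of $\T_a$ is continuous as a function on the $a$-computable reals. By \eqref{eq:AE}, it remains to compute a modulus of continuity.

Suppose that we are given a tracker $r$ of $f$, an $a$-index $i$ of $t$, a number $k$ and a name of $a$. Put $d=d(r,i,k)$ as in Lemma~\ref{lem:search}. By Lemma~\ref{lem:compact}(3), we can compute an $n$ such that
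\[ M^p(r,i,k,e)\le n\quad\text{for all }e\le h(d)\text{ and all }p\in\Nm(a). \]
Let $e$ and $p$ be given by Proposition~\ref{prop:generic}(2). By Lemma~\ref{lem:search}(2), the value $\Phi_d^p(e)$ must be undefined. By Lemma~\ref{lem:search}(1), we have $|f(q)-f(t)|\le2^{-k}$ for all rationals $q$ with $|q-t|<2^{-n}$. By the continuity of $f$, the same inequality holds for all $a$-computable reals in this interval. So $n$ is the required modulus.
\end{proof}

Thus the hypothesis of Theorem~\ref{thm:main} cannot be weakened by putting a double negation in front of its quantifier $\exists n$. We also obtain the promised consequence for continuous degrees.

\begin{corollary}
There is a non-total continuous degree that contains no weakly neutral measure and no Miller sequence.
\end{corollary}

\begin{proof}
For the point $a$ of Theorem~\ref{thm:sharp}, the reals of $\T_a$ are not countable, by Corollary~\ref{cor:BH}. The claim follows from Theorem~\ref{thm:count} and Remark~\ref{rem:invariant}.
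\end{proof}

\section{Conclusions}\label{sec:conclusions}

We proved that countability of the reals refutes Brouwer's principle, which settles the problem of Bauer and Hanson. The embedding of the parameterized doctrines into an existential completion gave a converse in terms of weak countability, and identified the degrees with countable reals as those of the neutral measures. We also showed that these are a proper part of the non-total degrees.

Two questions are left open. We do not know whether weak countability implies countability in the toposes $\T_a$, that is, whether $\DNC(a)\leM\Nm(a)$ implies $\DNC_2(a)\leM\Nm(a)$. Nor do we know whether $\T_a$ satisfies Brouwer's principle whenever $\DNC(a)\not\leM\Nm(a)$. In that case Theorem~\ref{thm:disc} shows that all real maps are continuous as functions, but our computation of a modulus used the bound $h$ of Proposition~\ref{prop:generic}.

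\begin{thebibliography}{TVP25}

\bibitem[AB26]{AB26} D.~Ahman and A.~Bauer. Sheaves as oracle computations. arXiv:2602.22135, 2026.

\bibitem[BH24]{BH24} A.~Bauer and J.~E. Hanson. The countable reals. arXiv:2404.01256, 2024, revised 2026.

\bibitem[DM13]{DM13} A.~R. Day and J.~S. Miller. Randomness for non-computable measures. \emph{Trans. Amer. Math. Soc.}, 365:3575--3591, 2013.

\bibitem[DW81]{DW81} R.~J. Daverman and J.~J. Walsh. \v{C}ech homology characterizations of infinite dimensional manifolds. \emph{Amer. J. Math.}, 103:411--435, 1981.

\bibitem[Fri58]{Fri58} R.~M. Friedberg. Un contre-exemple relatif aux fonctionnelles r\'ecursives. \emph{C. R. Acad. Sci. Paris}, 247:852--854, 1958.

\bibitem[Hat02]{Hat02} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[HJP80]{HJP80} J.~M.~E. Hyland, P.~T. Johnstone and A.~M. Pitts. Tripos theory. \emph{Math. Proc. Cambridge Philos. Soc.}, 88:205--232, 1980.

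\bibitem[Hof06]{Hof06} P.~Hofstra. All realizability is relative. \emph{Math. Proc. Cambridge Philos. Soc.}, 141:239--264, 2006.

\bibitem[HR17]{HR17} M.~Hoyrup and C.~Rojas. On the information carried by programs about the objects they compute. \emph{Theory Comput. Syst.}, 61:1214--1236, 2017.

\bibitem[Hyl82]{Hyl82} J.~M.~E. Hyland. The effective topos. In \emph{The L.~E.~J. Brouwer Centenary Symposium}, pages 165--216. North-Holland, 1982.

\bibitem[JS72]{JS72} C.~G. Jockusch and R.~I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem[Kih22]{Kih22} T.~Kihara. Rethinking the notion of oracle. arXiv:2202.00188, 2022.

\bibitem[KLS59]{KLS59} G.~Kreisel, D.~Lacombe and J.~R. Shoenfield. Partial recursive functionals and effective operations. In \emph{Constructivity in Mathematics}, pages 290--297. North-Holland, 1959.

\bibitem[KP22]{KP22} T.~Kihara and A.~Pauly. Point degree spectra of represented spaces. \emph{Forum Math. Sigma}, 10:e31, 2022.

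\bibitem[Lev76]{Lev76} L.~A. Levin. Uniform tests of randomness. \emph{Soviet Math. Dokl.}, 17:337--340, 1976.

\bibitem[LvO13]{LvO13} S.~Lee and J.~van Oosten. Basic subtoposes of the effective topos. \emph{Ann. Pure Appl. Logic}, 164:866--883, 2013.

\bibitem[Mil04]{Mil04} J.~S. Miller. Degrees of unsolvability of continuous functions. \emph{J. Symbolic Logic}, 69:555--584, 2004.

\bibitem[SS06]{SS06} M.~Schr\"oder and A.~Simpson. Representing probability measures using probabilistic processes. \emph{J. Complexity}, 22:768--782, 2006.

\bibitem[Tro20]{Tro20} D.~Trotta. The existential completion. \emph{Theory Appl. Categ.}, 35:1576--1607, 2020.

\bibitem[Tse62]{Tse62} G.~S. Tseitin. Algorithmic operators in constructive metric spaces. \emph{Trudy Mat. Inst. Steklov}, 67:295--361, 1962.

\bibitem[TVP25]{TVP25} D.~Trotta, M.~Valenti and V.~de Paiva. Categorifying computable reducibilities. \emph{Log. Methods Comput. Sci.}, 21(1):15, 2025.

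\bibitem[vO08]{vO08} J.~van Oosten. \emph{Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.

\end{thebibliography}

\end{document}
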